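\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title[Extinction at the higher critical exponents]{Logarithmic extinction for the fast diffusion equation at the higher critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $w_\tau=\Delta w^m$ with zero Dirichlet condition in a rotationally symmetric bounded domain of $\R^n$, for $m=\frac{N-2}{N+2}$ and $3\le N<n$. These exponents lie below the Sobolev exponent, where radial solutions are expected to vanish at an anomalous power rate. We find open sets of symmetric data whose solutions vanish at the separable rate $(T-\tau)^{1/(1-m)}$ times an explicit logarithmic factor. They concentrate on a sphere of codimension $N$. The sphere stops inside the domain, converges to the boundary, or collapses to a point. This gives five exact extinction laws, three of which occur in balls. In solid tori we classify all symmetric solutions up to the energy of two spheres.
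\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^n$ be smooth and bounded, and let $0<m<1$. For bounded data $w_0\ge0$, $w_0\not\equiv0$, the solution of
\begin{equation}\label{fde}
\begin{cases}
w_\tau=\Delta w^m&\text{in }\Omega\times(0,\infty),\\
w=0&\text{on }\partial\Omega\times(0,\infty),\\
w(\cdot,0)=w_0&\text{in }\Omega
\end{cases}
\end{equation}
is positive up to a finite time $T$, at which it vanishes identically. How it vanishes depends on the position of $m$ relative to $m_s=\frac{n-2}{n+2}$.

For $m>m_s$ the solution is asymptotically separable and has size $(T-\tau)^{1/(1-m)}$; see Berryman and Holland \cite{BH} and Bonforte and Figalli \cite{BF}. For $m=m_s$, Galaktionov and King \cite{GK} found a logarithmic correction in the ball. Sire, Wei and Zheng \cite{SWZ} constructed solutions with that rate in general domains, concentrating at finitely many interior points. Jin and Xiong \cite{JX} classified the solutions below the energy of two bubbles; see also \cite{JXZ}.

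Much less is known for $m<m_s$ \cite{BFs}. The radial picture \cite{K,GK} is a self-similar profile of width $(T-\tau)^{\beta_*}$ with $\beta_*>0$, so that the maximum exceeds the separable size by a negative \emph{power} of $T-\tau$. We show that the logarithmic regime returns inside this range, at the exponents
\[
m=\frac{N-2}{N+2},\qquad n=N+k,\qquad N\ge3,\quad k\ge1 .
\]
For $N\ge4$ the mechanisms and the rates differ from those at $m_s$.

Throughout, $\Omega$ and all functions on it are invariant under $O(k+1)$ acting on the first factor of $\R^{k+1}\times\R^{N-1}$. We represent $(X',X'')$ by $x=(|X'|,X'')\in\R^N$, and $\Omega$ by its cross-section $D\subset\{x_1>0\}$. A point of $D$ stands for a $k$-sphere. We call $\{x_1=0\}$ the axis, and we write $d(x)$ for the distance to $\partial\Omega$. Set
\[
U(y)=\alpha(1+|y|^2)^{-\frac{N-2}2},\quad \alpha=(N(N-2))^{\frac{N-2}4},\quad
U_{\mu,\xi}(x)=\mu^{-\frac{N-2}2}U\Big(\frac{x-\xi}\mu\Big).
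\]
We call $w_0$ an \emph{$\eta$-ring at} $\xi^0\in D$ if $w_0^m\in H^1_0(\Omega)$ and, for some $\mu<\eta$,
\[
\|\nabla(w_0^m-U_{\mu,\xi^0})\|_{L^2(\Omega)}<\eta,\qquad 0\le w_0^m\le 2U_{\mu,\xi^0}.
\]
These conditions hold in an $H_0^1\cap L^\infty$ neighbourhood of a cut-off bubble, within the nonnegative invariant functions. For $N\ge5$ put
\begin{equation}\label{sigma}
\sigma=\frac k{N-2}\Big(\frac3{N-4}-\frac2{N-2}+\frac1{N+1}\Big)-\frac3{N-4}.
\end{equation}
Then $\sigma>1$ if and only if $k>\frac{(N-2)^2(N^2-1)}{2N^2-3N+10}$. Our main result is the following.

\begin{theorem}\label{t1}
Let $\xi^0\in D$, and assume one of the following.
\begin{itemize}
\item[(I)] $N=3$. Set $q^0=\xi^0$ and $\Phi(s)=s^{5/2}$.
\item[(B)] $N\ge4$, and the ray from $\xi^0$ in the direction $-e_1$ first meets $\partial\Omega$ transversally, at a point $q^0$ with $q^0_1>0$. Set
\[
\Phi(s)=s^{\frac32}(\log s)^3\quad(N=4),\qquad \Phi(s)=s^{\frac{(N+2)(N-3)}{2(N-2)}}\quad(N\ge5).
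\]
\item[(C)] This ray reaches the axis at $q^0$ without meeting $\partial\Omega$, and either $N=4$, $k\ge3$, or $N\ge5$, $\sigma>1$. Set
\[
\Phi(s)=s^{\frac32}(\log s)^{\frac32+\frac2{k-2}}\quad(N=4),\qquad \Phi(s)=s^{\frac{(N+2)\sigma}{4(\sigma-1)}}\quad(N\ge5).
\]
\end{itemize}
If $\eta$ is small, then for every $\eta$-ring at $\xi^0$ there are $\mu(\tau)\to0$, $\xi(\tau)\to q$ and $\gamma_0>0$ such that, as $\tau\to T^-$,
\begin{gather}
w^m=\Big(\frac{4(T-\tau)}{N+2}\Big)^{\frac{N-2}4}\big(U_{\mu,\xi}+\varphi\big),\qquad \|\varphi\|_{L^\infty}=o\big(\mu^{-\frac{N-2}2}\big),\label{profile}\\
\|w(\cdot,\tau)\|_{L^\infty}=\gamma_0\,(T-\tau)^{\frac{N+2}4}\,\Phi\big(|\log(T-\tau)|\big)\,(1+o(1)),\label{rate}
\end{gather}
and $\varphi\to0$ uniformly away from $q$. The point $q$ lies in $D$ in case {\rm(I)}, on $\partial\Omega$ in case {\rm(B)}, and on the axis in case {\rm(C)}. It tends to $q^0$ as $\eta\to0$.
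\end{theorem}

In case (B) the solution concentrates on the boundary, where it is required to vanish. This happens on the inner boundary of a spherical shell, for example. Cases (I) and (C) occur in balls, and together they cover each $N\ge3$ once $n$ is large. For instance, in a ball of $\R^{10}$ with $m=3/7$, there are solutions that concentrate at one point and have maximum asymptotic to $\gamma_0(T-\tau)^{7/4}|\log(T-\tau)|^{49/4}$.

In solid tori the data need not be concentrated. Let $p=1/m$ and $S=\int_{\R^N}U^{p+1}$.

\begin{theorem}\label{t2}
Let $D=B_\rho(Re_1)$ with $0<\rho<R$. Let $w_0\ge0$ be nontrivial, bounded and invariant, with $w_0^m\in H_0^1(\Omega)$ and
\begin{equation}\label{thr}
\Big(\int_D|\nabla w_0^m|^2x_1^k\,dx\Big)^{\frac N2}\Big(\int_Dw_0^{m+1}x_1^k\,dx\Big)^{-\frac{N-2}2}\le 2S(R-\rho)^k .
\end{equation}
Then \eqref{profile} and \eqref{rate} hold. If $N=3$, then $q\in D$ and $\Phi$ is as in {\rm(I)}. If $N\ge4$, then $q\in\partial D$, $q_1<R$, and $\Phi$ is as in {\rm(B)}.
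\end{theorem}

For the proofs we normalize the solution by
\[
\lambda^{p-1}=\frac{\int_\Omega w^{m+1}}{\int_\Omega|\nabla w^m|^2},\qquad u=\frac{w^m}\lambda,\qquad t=\int_0^\tau\lambda^{1-p}.
\]
With a dot denoting $d/dt$, problem \eqref{fde} becomes
\begin{equation}\label{flow}
\partial_tu^p=\Delta u+(1+\zeta)u^p,\qquad \int_\Omega|\nabla u|^2=\int_\Omega u^{p+1},\qquad 1+\zeta=-p\,\dot\lambda/\lambda .
\end{equation}
For $0<\tau<T$, the function $w^m$ is smooth in time with values in $C^2(\overline\Omega)$ and is comparable with $d$ \cite{JXr}. This justifies the differentiations below. Define
\[
g=\frac{(N^2-4)S}{4(N+1)},\qquad \kappa=\frac{kS}{Ng},\qquad a=\frac{N-2}{2g}\int_{\R^N}U^p,\qquad A=2^{2-N}\alpha a .
\]
For $N=3$, let $G_\xi$ be the Dirichlet potential of the uniform measure on the sphere $\xi$, normalized by $G_\xi\sim\alpha/|x-\xi|$. Set $H(\xi)=\lim_{s\downarrow0}\big(\alpha/s-G_\xi(\xi+se_3)\big)$. The symbol $\sim$ means that the ratio tends to $1$.

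\begin{theorem}\label{t3}
In Theorems \ref{t1} and \ref{t2} we have $t\sim\frac{N+2}4|\log(T-\tau)|$, and the parameters obey the following laws.
\begin{itemize}
\item[(I)] $H(q)>0$ and $\mu\sim(aH(q)t)^{-1}$.
\item[(B)] Let $\mathbf n$ be the inner unit normal at $q$, and $b=\kappa\mathbf n_1/q_1>0$. Then
\begin{align*}
&\mu\sim\frac{\sqrt{2A}}{b\sqrt t\,\log t},&& d(\xi)\sim\frac{2A}{b\log t}&&(N=4),\\
&\mu^{N-2}\sim\frac{N-4}{N-3}\,\frac A{b^{N-2}}\Big(\frac{N-2}{N-4}\,t\Big)^{3-N},&& d(\xi)\sim\frac{N-2}{N-4}\,bt\mu^2&&(N\ge5).
\end{align*}
\item[(C)] For some $r_*>0$ depending on the solution,
\begin{align*}
&(\xi_1/\mu)^2\sim\tfrac58k(k-2)\,t\log t,&& \xi_1\sim r_*(\log t)^{-\frac2{3(k-2)}}&&(N=4),\\
&(\xi_1/\mu)^2\sim2(\sigma-1)\kappa\,t,&& \xi_1\sim r_*\,t^{-\frac1{2(\sigma-1)}}&&(N\ge5).
\end{align*}
\end{itemize}
\end{theorem}

Concentration at higher critical exponents is known for elliptic equations from del Pino, Musso and Pacard \cite{DMP} and Ackermann, Clapp and Pistoia \cite{ACP}. The closest parabolic result is that of del Pino, Musso and Wei \cite{DMW}, who obtained finite time blow-up on a boundary circle for a semilinear heat equation. Collapsing rings also occur for Schr\"odinger equations \cite{MRS}. Law (I) is the three-dimensional law of \cite{GK,SWZ,JX}, now along a sphere. To our knowledge, the laws (B) and (C) have not appeared before.

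The proof uses modulation, with errors controlled by the energy dissipation, as in \cite{B,M,JX}. The curvature of the sphere drives it towards the axis with speed $\kappa\mu^2/\xi_1$, while the boundary makes it thinner at a relative rate of order $(\mu/d)^{N-2}$. Their competition gives (I) and (B). In (C), for $N\ge5$, the width is governed by a term of the same order as the dissipation. We isolate that term with an explicit correction of the bubble. The equation is supercritical near the axis, so a pointwise estimate is also needed.

\begin{remark}\rm
Stability is asserted only among invariant data. We do not treat several interacting spheres, nor spheres that approach the axis when the inequalities in (C) fail.
\end{remark}

Section 2 builds the approximate solution. Section 3 estimates the remainder and derives the equations for the parameters. Section 4 solves them and completes the proofs.

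\section{The approximate solution and its error}
\subsection{The approximate solution}
Fix a compact set $\cK\subset\overline D$ that is disjoint from the axis or, if $N\ge4$, disjoint from $\partial\Omega$. Constants $c,C>0$ may depend on $\cK$. For $\theta=(\theta_0,\dots,\theta_N)=(\mu,\xi)$ with $\xi\in\cK\cap D$, write
\begin{gather*}
r=\xi_1,\quad d=d(\xi),\quad \delta=\frac\mu r,\quad \ve=\frac\mu{\min(r,d)},\quad \fe=\delta+\ve^{\frac{N-1}2},\\
y=\frac{x-\xi}\mu,\quad \varrho=\mu+|x-\xi|,\quad \cT=D\cap B_{r/2}(\xi),\quad d\nu=\Big(\frac{x_1}r\Big)^kdx .
\end{gather*}
We always take $\ve$ small. Let $\ell=\log(1/\delta)$ if $N\le4$, and $\ell=1$ if $N\ge5$. As a function of $x$, $U$ means $U_{\mu,\xi}$. Unmarked integrals are over $D$ with respect to $\nu$. We put $\|f\|^2=\int|\nabla f|^2$ and denote the dual norm by $\|\cdot\|_*$.

Combining Hardy's inequality in $\R^n$, centred at the centre of the sphere, with the Hardy and Sobolev inequalities in $\R^N$ near $\xi$, we get
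\begin{equation}\label{hardy}
\int\varrho^{-2}f^2+\|f\|_{L^{p+1}(\cT)}^2\le C\|f\|^2\qquad\text{for } f\in H_0^1(\Omega).
\end{equation}
Let $G$ be the Dirichlet Green operator of $\Omega$. Integrating the Newtonian kernel over spheres gives
\begin{equation}\label{kernel}
|Gf(x)|\le C\int_D|f(x')|\,|x-x'|^{2-N}\Big(1+\frac{|x-x'|}{x_1'}\Big)^{-k}dx' .
\end{equation}

On invariant functions, $\Delta=\Delta_x+\frac k{x_1}\partial_1$. With $\omega=(r/x_1)^{k/2}$ we have
\[
\Delta(\omega f)=\omega\Big(\Delta_xf-\frac{k(k-2)}{4x_1^2}f\Big),\qquad \omega^{p-1}=(1+\delta y_1)^{-\beta},\quad\beta=\frac{2k}{N-2}.
\]
Set $v=\frac12(1+|y|^2)$ and $\psi=-\frac k2\,y_1v^{-1}\log v$. Since $U(y)^{p-1}=\frac{N(N-2)}{4v^2}$, differentiation in $y$ gives
\begin{equation}\label{psi}
\Delta_y(U\psi)+pU^p\psi=\frac k2\,y_1U\Big(\frac N{v^2}-\frac{N+1}{v^3}\Big)=\beta y_1U^p+\kappa\,\partial_{y_1}U^p .
\end{equation}
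Let $\chi$ be a smooth cut-off function of $|x-\xi|/r$, equal to $1$ on $[0,c_1]$ and to $0$ on $[2c_1,\infty)$. Define
\begin{gather*}
\tilde U=U(1+\delta\psi),\qquad \bar U=U\,(1+|x-\xi|^2/r^2)^{-k/2},\\
F=-\chi\omega\Delta_x\tilde U+(1-\chi)\bar U^p,\qquad V=V_\theta=GF .
\end{gather*}
By \eqref{psi}, $-\Delta_x\tilde U=U^p(1+O(\varrho/r))$. We can therefore fix $c_1<1/4$ so that $F$ is comparable with $\bar U^p$. Finally put
\[
Z_j=\mu\,\partial_{\theta_j}V,\qquad \cE=\Delta V+V^p,\qquad L=-\Delta-pV^{p-1},
\]
and $J(f)=\frac12\|f\|^2-\frac1{p+1}\int f^{p+1}$.

Write $V=\chi\omega\tilde U-h$ and $h=h_0+h_1$. Here $h_0$ is harmonic in $\Omega$ with boundary values $\chi\omega\tilde U$, and
\begin{equation}\label{f1}
h_1=Gf_1,\qquad f_1=\omega\Big(\frac{k(k-2)}{4x_1^2}\chi-[\Delta_x,\chi]\Big)\tilde U-(1-\chi)\bar U^p .
\end{equation}

\begin{lemma}\label{l1}
We have $0<V\le C\bar U$ and $|Z_j|+|\mu\partial_\theta Z_j|\le CV$. Let
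\[
\Theta=\frac\varrho rU+\min\big\{U,\ \ve^{N-2}\mu^{-\frac{N-2}2}\big\}.
\]
On $\cT$ we have $|V-U|+|Z_j-\mu\partial_{\theta_j}U|\le C\Theta$ and
\begin{equation}\label{E}
\cE=-\kappa\delta\,\mu\partial_{\xi_1}U^p-pU^{p-1}h+O(U^{p-2}\Theta^2).
\end{equation}
Moreover, each of the following is $O(\fe)$:
\[
\|\cE\|_*,\quad \|LZ_j\|_*,\quad \int V^pZ_j,\quad p\int V^{p-1}Z_iZ_j-g\mathbf 1_{i=j},\quad J(V)-\frac SN .
\]
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{kernel} and $|\mu\partial_\theta F|+|\mu^2\partial_\theta^2F|\le CF$. By \eqref{kernel} and \eqref{f1}, on $\cT$,
\begin{equation}\label{h1}
|h_1|+|\mu\partial_\theta h_1|\le CU\times
\begin{cases}\varrho/r,&N=3,\\ (\varrho/r)^2\log(2r/\varrho),&N=4,\\ (\varrho/r)^2,&N\ge5.\end{cases}
\end{equation}
The maximum principle gives $h_0\ge0$ and $h_0+|\mu\partial_\theta h_0|\le C\ve^{N-2}\mu^{-\frac{N-2}2}$. This sum is also $O(U)$ on $\cT$, because $h_0=\chi\omega\tilde U-V-h_1$. The estimates for $V-U$ and $Z_j$ follow. Taylor's formula for $\cE=V^p-F$ and \eqref{psi} then give \eqref{E}. In particular $|\cE|+|LZ_j|\le CU^{p-1}\Theta$ on $\cT$.

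Since $\min\{(1+|y|)^{2-N},\ve^{N-2}\}\le\ve^{\frac{N-1}2}(1+|y|)^{\frac{3-N}2}$, we have
\[
\int_\cT\varrho^2U^{2p-2}\Theta^2+\int_\cT U^{p-1}\Theta^2\le C\fe^2 .
\]
By \eqref{hardy}, $\|f\|_*\le C\|\varrho f\|_{L^2(\nu)}$. The set $D\setminus\cT$ contributes $O(\delta^{\frac{N+2}2})$ to the dual norms and $O(\delta^N)$ to the integrals. To conclude, use $\|V\|^2=\int FV$ and
\[
\int_{\R^N}U^p\partial_{\theta_j}U\,dx=0,\qquad p\mu^2\int_{\R^N}U^{p-1}\partial_{\theta_i}U\,\partial_{\theta_j}U\,dx=g\mathbf 1_{i=j}.\qedhere
\]
\end{proof}

\subsection{Projections of the error}
Put $P=a\mu^{\frac{N-2}2}h_0(\xi)$ if $N\ge4$, and $P=a\mu^{1/2}h(\xi)$ if $N=3$.

\begin{lemma}\label{l2}
We have
\begin{equation}\label{proj}
\int\cE Z_j=-gP\,\mathbf 1_{j=0}-g\kappa\delta\,\mathbf 1_{j=1}+O(\delta^2\ell+\ve^{N-1}).
\end{equation}
Suppose that $\cK$ is disjoint from the axis. Then $P\sim A(\mu/d)^{N-2}$ as $d,\ve\to0$. If $N\ge4$, then $P\ge0$ and $\ve^{N-2}\le C(P+\mu^2)$. If $N=3$, then $H>0$, $P\ge c\ve$, and $P\sim a\mu H(\xi)$ as $\mu\to0$, locally uniformly in $D$.
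\end{lemma}

\begin{proof}
By Lemma \ref{l1},
\begin{equation}\label{proj0}
\int\cE Z_j=-g\kappa\delta\,\mathbf 1_{j=1}-\int_\cT h\,\mu\partial_{\theta_j}U^p\,dx+O(\fe^2).
\end{equation}
On the ball of radius $\frac12\min(r,d)$ about $\xi$ we have $|\nabla h_0|\le C\ve^{N-1}\mu^{-N/2}$. Hence we may replace $h_0$ by $h_0(\xi)$, and integrate over $\R^N$, with error $O(\ve^{N-1})$. If $N\ge4$, then $h_1$ contributes $O(\delta^2\ell)$ by \eqref{h1}. If $N=3$, the gradient bound for the Green function gives $|\nabla h_1|\le C\mu^{1/2}\ell$, so $h_1$ may be replaced by $h_1(\xi)$ with error $O(\delta^2\ell+\ve^2)$. This proves \eqref{proj}.

Let $d,\ve\to0$ and magnify by $1/d$. Then $\mu^{-\frac{N-2}2}d^{N-2}h_0$ converges to the bounded harmonic function on a half-space with boundary values $\alpha|x-\mathbf n|^{2-N}$. This function is $\alpha|x+\mathbf n|^{2-N}$. When $N=3$, the term $h_1=O(\mu^{1/2})$ is negligible in comparison. Thus $P\sim A(\mu/d)^{N-2}$, and the assertions for $N\ge4$ follow.

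Let $N=3$. As $\mu\to0$ we have $\mu^{-1/2}V\to G_\xi$ away from $\xi$, while $\mu^{-1/2}h$ converges uniformly. Hence $\mu^{-1/2}h(\xi)\to H(\xi)$. For $r=1$, the Newtonian potential of the sphere at $\xi+se_3$ is a positive multiple of
\[
\int_0^2\frac{z^{k-1}(1-z^2/4)^{\frac{k-2}2}}{(s^2+z^2)^{\frac{k+1}2}}\,dz=\frac{C_k}s+\int_0^2\frac{(1-z^2/4)^{\frac{k-2}2}-1}{z^2}\,dz-\frac12+o(1).
\]
The constant term is zero for $k=1$ and negative for $k\ge2$. Since $G_\xi$ is the Newtonian potential minus a positive harmonic function, $H>0$. The two asymptotic formulas for $P$ now give $P\ge c\ve$.
\end{proof}

Case (C) requires the next order. Let $\cR=\cE+p\kappa\delta V^{p-1}Z_1$.

\begin{lemma}\label{l3}
Suppose that $\cK$ is disjoint from $\partial\Omega$, so that $\ve\le C\delta$. If $N=4$, then
\[
\int\cE Z_0=-\tfrac58\,g\,k(k-2)\delta^2\ell+O(\delta^2).
\]
If $N\ge5$, then $\|\cR\|_*\le C\delta^2$ and $\int\cR Z_0=-g\kappa\sigma\delta^2+O(\delta^{5/2})$.
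\end{lemma}

\begin{proof}
The symmetry of $G$ gives $\int h_1\mu\partial_\mu F=\int f_1Z_0$. By \eqref{f1} and Lemma \ref{l1},
\begin{equation}\label{dual}
\int_\cT h\,\mu\partial_\mu U^p\,dx=\frac{k(k-2)}{4r^2}\int_\cT U\mu\partial_\mu U\,dx+O(\delta^{5/2}+\delta^{N-2}).
\end{equation}
For $N=4$ the last integral is $16\pi^2\mu^2(\ell+O(1))$, and $g=32\pi^2/5$. So \eqref{proj0} gives the first claim.

Let $N\ge5$. The last integral in \eqref{dual} is now $\mu^2\big(\frac{4(N-1)S}{N(N-2)(N-4)}+O(\delta)\big)$. Scale to $\mu=1$. Let $K$ be the quadratic Taylor polynomial of $(1+\delta y_1)^{-\beta}$, and put
\[
\cR_0=\Delta_y\tilde U+K\tilde U^p-\kappa\delta K\partial_{y_1}\tilde U^p .
\]
By \eqref{psi}, $|\cR_0|\le C\delta^2(1+|y|)^2U^p$ on $\R^N$. Where $\chi=1$ we have
\[
Z_1=\omega\big(-\partial_{y_1}\tilde U+\tfrac k2\delta U\big)-\mu\partial_{\xi_1}h+O(\delta^2U).
\]
Therefore, on $\cT$,
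\[
\cR=\cR_0+\tfrac k2p\kappa\delta^2U^p-pU^{p-1}h+O\big((\varrho/r)^3U^p\big),
\]
where we used $h_0+|\mu\partial_\theta h_0|\le C(\varrho/r)^{N-2}U$. This gives $\|\cR\|_*\le C\delta^2$.

Let $\Lambda=\frac{N-2}2+y\cdot\nabla$, so that $\mu\partial_\mu U=-\Lambda U$. Up to $O(\delta^3)$, the integral $\int\cR Z_0$ equals $I=-\int_{\R^N}\cR_0\,\Lambda\tilde U\,dy$ minus the left side of \eqref{dual}. Since $\int_{\R^N}\Delta\tilde U\,\Lambda\tilde U\,dy=0$,
\[
I=\frac1{p+1}\int_{\R^N}(y\cdot\nabla K)\tilde U^{p+1}dy+p\kappa\delta\int_{\R^N}K\tilde U^{p-1}\partial_1\tilde U\,\Lambda\tilde U\,dy .
\]
Write $\langle f\rangle=S^{-1}\int_{\R^N}fU^{p+1}dy$. The terms of order $\delta$ are odd in $y_1$. Expanding, and integrating the derivatives of $\psi$ by parts, we find
\begin{align*}
\frac I{S\delta^2}={}&\frac{k(\beta+1)}N\langle y_1^2\rangle-\beta\langle y_1\psi\rangle\\
&+\frac{2k(N+1)}{N(N-2)}\Big\langle y_1\psi\Big(\frac{N+2}{v^2}-\frac{N+1}v\Big)+ky_1^2\Big(\frac1{v^2}-\frac1v\Big)\Big\rangle+O(\delta).
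\end{align*}
The integral $\int_{\R^N}y_1^2v^{-s}dy$ is proportional to $2^s\Gamma(s-\frac N2-1)/\Gamma(s)$. Hence the numbers $m_j=\langle y_1^2v^{-j}\rangle$ and $l_j=\langle y_1^2v^{-j}\log v\rangle/m_j$ satisfy
\begin{gather*}
m_0=\frac1{N-2},\qquad m_1=\frac1N,\qquad m_2=m_3=\frac1{N+1},\\
l_1-l_2=\frac2N-\frac1{N+1},\qquad l_2-l_3=\frac1{N+2}.
\end{gather*}
The logarithms enter only through $l_1+(N+1)l_2-(N+2)l_3$. Subtracting \eqref{dual}, we obtain
\[
\int\cR Z_0=\frac{kS\delta^2}{N(N-2)}\Big(1+\frac{2k}{N-2}+\frac{kN}{N+1}-\frac{(k-2)(N-1)}{N-4}\Big)+O(\delta^{5/2}).
\]
The expression in parentheses equals $-(N-2)\sigma$, and $kS/N=g\kappa$.
\end{proof}

\section{The remainder in problem (\ref{flow})}
\subsection{Linear theory}
\begin{lemma}\label{lin}
For small $\ve$ and invariant $f\in H_0^1(\Omega)$,
\begin{gather*}
\|f\|\le C\|Lf\|_*+C\sum_j\Big|\int V^{p-1}Z_jf\Big|,\\
\int fLf\ge c\|f\|^2-C\sum_j\Big(\int V^{p-1}Z_jf\Big)^2-C\Big(\int V^pf\Big)^2 .
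\end{gather*}
\end{lemma}

\begin{proof}
The spectrum of $-U^{1-p}\Delta$ on $\dot H^1(\R^N)$ is discrete. Its first two eigenvalues are $1$ and $p$, with eigenspaces spanned by $U$ and by the $\partial_{\theta_j}U$; see \cite{R}.

Suppose that one of the inequalities fails along a sequence with $\ve\to0$ and $\|f\|=1$. In the variable $y$, the sequence has a weak local limit $f_\infty\in\dot H^1(\R^N)$ of norm at most $1$. By \eqref{hardy}, $\int V^{p-1}f^2\to\int_{\R^N}U^{p-1}f_\infty^2\,dy$. In the first case $f_\infty$ lies in the second eigenspace and is orthogonal to it, so it vanishes. In the second case it is orthogonal to both eigenspaces. In either case $\liminf\int fLf>0$, which is a contradiction.
\end{proof}

\subsection{Equations for the parameter functions}
We say that a solution $u$ of \eqref{flow} is \emph{concentrated} on a time interval if $u=V_\theta+\phi$ there, with $\xi\in\cK\cap D$ and
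\begin{gather}
\int(u^p-V^p)Z_j=0\qquad(0\le j\le N),\label{orth}\\
\ve+\|\phi\|+\sup_{D\setminus\cT}\varrho^{\frac{N-2}2}u<\eta_0 .\label{conc}
\end{gather}
Here $\eta_0$ is a small constant depending on $\cK$. By \eqref{hardy} and \eqref{conc},
\begin{equation}\label{pot}
\int(u+V)^{p-1}f^2\le C\|f\|^2 .
\end{equation}
For the same reasons, $\mathcal N=u^p-V^p-pV^{p-1}\phi$ satisfies $\|\mathcal N\|_*=o(1)\|\phi\|$ as $\eta_0\to0$. We also have $|\mathcal N|V\le C(u+V)^{p-1}\phi^2$.

Applying $-\mu\partial_{\theta_i}$ to the left side of \eqref{orth} gives the matrix
\[
M_{ji}=p\int V^{p-1}Z_jZ_i+O(\|\phi\|)=g\mathbf 1_{i=j}+O(\fe+\|\phi\|).
\]
By the implicit function theorem, once the left side of \eqref{conc} is small enough, \eqref{orth} can be achieved by changing $\theta$ by $O(\mu\|\phi\|)$. The resulting $\theta$ is locally unique and is $C^1$ for $t>0$. Put
\[
\cD^2=\int u^{1-p}(\Delta u+u^p)^2,\qquad Y=J(u)-\frac SN,\qquad Q=\cD^2+\delta^2\ell+\ve^{N-1}.
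\]
Testing \eqref{flow} with $u_t$ and with $u$ gives
\begin{equation}\label{energy}
\frac d{dt}\big(r^kJ(u)\big)=-\frac1p\,r^k\cD^2,\qquad \zeta=-\frac{\cD^2}{(p+1)J(u)} .
\end{equation}

\begin{prop}\label{mod}
While $u$ is concentrated,
\begin{gather}
|\dot\theta|\le C\mu(\cD+\cD^2),\qquad \frac{\dot\mu}\mu=-P+O(Q),\qquad \frac{\dot\xi}\mu=-\kappa\delta e_1+O(Q),\label{ode}\\
c\|\phi\|^2-C\fe\le Y\le C(\|\phi\|^2+\fe),\qquad \dot Y+c\cD^2\le-cY+C\fe .\label{Y}
\end{gather}
\end{prop}

\begin{proof}
We have $\Delta u+u^p=\cE-L\phi+\mathcal N$, and $\|\Delta u+u^p\|_*\le C\cD$ by \eqref{pot}. Condition \eqref{orth} gives $\int V^{p-1}Z_j\phi=O(\|\phi\|^2)$. Lemma \ref{lin} therefore yields $\|\phi\|\le C(\cD+\fe)$. By Lemma \ref{l1},
\begin{equation}\label{test}
\int(\Delta u+u^p)Z_j=\int\cE Z_j+O(\fe\|\phi\|+\|\phi\|^2).
\end{equation}
Differentiating \eqref{orth} in time gives
\begin{equation}\label{row}
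\sum_iM_{ji}\frac{\dot\theta_i}\mu=\int(\Delta u+u^p)Z_j+\zeta\int u^pZ_j .
\end{equation}
The last integral is $O(\fe+\|\phi\|)$. The right side is thus $O(\cD+\cD^2)$, and \eqref{proj} completes the proof of \eqref{ode}.

The constraint $\int(\Delta u+u^p)u=0$ implies $\int V^p\phi=O(\fe+\|\phi\|^2)$. Moreover,
\[
J(u)=J(V)-\int\cE\phi+\frac12\int\phi L\phi+o(1)\|\phi\|^2 .
\]
Lemma \ref{lin} gives the two bounds for $Y$, and hence $Y\le C(\cD^2+\fe)$. Finally, by \eqref{energy} and \eqref{ode},
\[
\dot Y=-\frac{\cD^2}p-kJ(u)\frac{\dot r}r\le-\frac{\cD^2}{2p}+C\delta^2 .\qedhere
\]
\end{proof}

In case (C), almost all the dissipation comes from the motion of the sphere. The excess is measured by
\[
\cX^2=\int u^{1-p}\big(\Delta u+u^p+p\kappa\delta u^{p-1}Z_1\big)^2 .
\]

\begin{prop}\label{mod2}
Let $N\ge4$ and let $\cK$ be disjoint from $\partial\Omega$. While $u$ is concentrated,
\begin{gather}
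Q\le C(\cX^2+\delta^2\ell),\qquad \cX^2\le-2p\,\dot Y+C\delta^{5/2},\label{X}\\
\frac{\dot\mu}\mu=\begin{cases}-\frac58k(k-2)\delta^2\ell+O(\delta^2+\cX^2),&N=4,\\ -\kappa\sigma\delta^2+O(\delta^{5/2}+\delta\cX+\cX^2),&N\ge5.\end{cases}\label{mu2}
\end{gather}
\end{prop}

\begin{proof}
The first bound holds because $\cD\le\cX+C\delta$. Expanding the square and using \eqref{test} and \eqref{proj}, we get $\cX^2=\cD^2-pg\kappa^2\delta^2+O(\delta Q)$. Since $kJ(u)=g\kappa+kY$, it follows that
\[
\dot Y=-\frac{\cD^2}p+g\kappa^2\delta^2+O(\delta Q)=-\frac{\cX^2}p+O(\delta Q).
\]
This proves \eqref{X}. For $N=4$, formula \eqref{mu2} follows from \eqref{row} and Lemma \ref{l3}.

Let $N\ge5$. The function $\Delta u+u^p+p\kappa\delta u^{p-1}Z_1$ has dual norm $O(\cX)$ and equals
\[
\cR-L\phi+\mathcal N+p\kappa\delta(u^{p-1}-V^{p-1})Z_1 .
\]
The last term has dual norm $O(\delta\|\phi\|)$. Lemmas \ref{l3} and \ref{lin} give $\|\phi\|\le C(\cX+\delta^2)$. Insert \eqref{ode} in the row $j=0$ of \eqref{row}, noting that $P=O(\delta^3)$. The result is
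\[
g\frac{\dot\mu}\mu=\int\cR Z_0+O\big(\delta\|\phi\|+\|\phi\|^2+(\delta+\|\phi\|)Q\big),
\]
and Lemma \ref{l3} gives \eqref{mu2}.
\end{proof}

\subsection{The outer estimate}
Let $B(t)=\sup_D\varrho^{\frac{N-2}2}u(t)$. Let $\iota(t)$ be the norm of $\phi(t)$ in the \emph{unweighted} space $L^{p+1}(D,dx)$.

\begin{lemma}\label{outer}
Suppose that $\iota(t)$ is small, and that $\lambda$, $U$ and $\varrho$ change by bounded factors on $[t,t+1]$. Then
\begin{equation}\label{out}
u(t+1)\le CU+C\iota(t)^{p-1}(1+B(t))\,\varrho^{-\frac{N-2}2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the dual equation as in \cite{BV}. By \cite{BC}, $\tau^{-1/(1-m)}w$ is nonincreasing. Hence, for $0\le\tau_1<\tau_2$,
\[
Gw(\tau_1)\ge\int_{\tau_1}^{\tau_2}w^m\,d\tau\ge(1-m)(\tau_2-\tau_1)\,w^m(\tau_2).
\]
By \eqref{kernel} this gives
\[
u(x,t+1)\le C\int_D(U^p+|\phi|^p)(x',t)\,|x-x'|^{2-N}dx'.
\]
The first term contributes $CU$. On $B_{\varrho(x)/2}(x)$ we have $|\phi|\le M:=C(1+B(t))\varrho(x)^{-\frac{N-2}2}$. Split the second integral at $|x-x'|=s$, where $s^{\frac{N-2}2}=\iota/M$; then $s\le\varrho(x)/2$. By H\"older's inequality the integral is at most $C(M^ps^2+\iota^ps^{-\frac{N-2}2})=2C\iota^{p-1}M$.
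\end{proof}

\section{The reduced problem (\ref{ode})}
In the first two subsections, $u$ is concentrated on $[t_0,t_1)$. We will repeatedly use the following observation. If $\frac d{dt}\log f=f_*+e$ with $e\in L^1(t_0,\infty)$, then $\hat f=f\exp\int_t^\infty e$ satisfies $\hat f\sim f$ and $\frac d{dt}\log\hat f=f_*$.

\subsection{Spheres away from the axis}\label{away}
Let $\cK$ be disjoint from the axis. Then $\delta$ is comparable with $\mu$, and $\int_{t_0}^{t_1}\cD^2dt\le C$ by \eqref{energy}. Lemma \ref{l2} gives $Q\le C(\cD^2+\mu^2\ell+\ve P)$. So \eqref{ode} implies
\[
\mu P\le-2\dot\mu+C\mu(\cD^2+\mu^2\ell).
\]
Let $[t,t']\subset[t_0,t_1)$, let $\bar\mu=\sup_{[t,t']}\mu$, and let $s=\int_t^{t'}\mu^2$. Integration gives
\begin{equation}\label{line}
\int_t^{t'}\mu(P+Q)+\Big|\xi(t')-\xi(t)+e_1\int_t^{t'}\frac{\kappa\mu^2}r\Big|\le C\bar\mu\,(1+s|\log\bar\mu|).
\end{equation}
Since $D$ is bounded, $s\le C$. If $N=3$, then $P\ge c\mu$, and in fact $s\le C\bar\mu$.

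The function $l=\log(1/\mu)$ satisfies $\dot l\ge-C(\mu^2+\cD^2)l$. Hence $\mu\le\mu(t_0)^c$. If $N=3$, or whenever $\ve\ge\mu^{1/N}$, Lemma \ref{l2} and \eqref{ode} give, almost everywhere,
\begin{equation}\label{eps}
\frac d{dt}\log\ve\le-P+CQ+C\ve\mu\le-c\ve^{N-2}+C\cD^2 .
\end{equation}
It follows that
\begin{equation}\label{small}
\ve\le C\ve(t_0)^c\qquad\text{on }[t_0,t_1).
\end{equation}

Now suppose that $t_1=\infty$. Then $\mu^2$ and $\dot\theta$ are integrable, so $\mu\to0$ and $\xi\to q$. By \eqref{eps}, $\ve\to0$.

\smallskip\noindent\emph{The case $N=3$.}
By \eqref{eps}, $\ve^2$ is integrable. Since $|\frac d{dt}\log d|\le C(\ve^2+\cD^2)$, we have $q\in D$. Then $\frac d{dt}\hat\mu^{-1}\to aH(q)$, which is law (I).

\smallskip\noindent\emph{The case $N\ge4$.}
If $q\in D$, then $\dot l\le C(\mu^2+\cD^2)l$ and $l$ is bounded. This is impossible, so $q\in\partial\Omega$. Assume that $\mathbf n_1>0$. Take $t'=\infty$ in \eqref{line}, so that $\dot s=-\mu^2$ and $s\to0$. We get
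\[
d=(b+o(1))s+O(\bar\mu).
\]
Because $\ve\to0$, we have $\bar\mu=o(\sup_{[t,\infty)}d)$. Taking suprema in the last display shows that $\bar\mu=o(s)$. Thus $d\sim bs$ and
\begin{equation}\label{ls}
\dot l=(1+o(1))A\Big(\frac\mu{bs}\Big)^{N-2}+O(\mu^2\ell+\cD^2).
\end{equation}

For $N\ge5$ the error is integrable, so $\frac d{dt}\hat\mu^{4-N}\sim(N-4)A(bs)^{2-N}\mu^2$. Integrating in $s$ gives
\[
\mu^{4-N}\sim\frac{N-4}{N-3}\,Ab^{2-N}s^{3-N}.
\]
Hence $-\dot s=\mu^2$ is asymptotic to a multiple of $s^{1+\frac{N-2}{N-4}}$, and so $s\sim\frac{N-2}{N-4}t\mu^2$. These two relations are law (B).

For $N=4$ the error in \eqref{ls} is $l$ times an integrable function. An integrating factor gives $l\sim A/(b^2s)$. In particular $\mu^2\ell=o(\mu^2/s^2)$, and \eqref{ls} becomes $\frac d{dt}\hat\mu^{-2}\sim2b^2l^2/A$. Therefore $l\sim\frac12\log t$ and $\mu^{-2}\sim\frac{b^2}{2A}t\log^2t$, which is law (B).

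\subsection{Collapsing spheres}\label{coll}
Let $\cK$ be disjoint from $\partial\Omega$, and let $N,k$ be as in (C). By \eqref{ode},
\begin{equation}\label{r}
\dot\xi/r=-\kappa\delta^2e_1+O(\delta Q).
\end{equation}
Together with \eqref{mu2}, this gives $\frac d{dt}\log\delta\le-c\delta^2+C\cX^2$. By \eqref{X}, for a suitable constant $C_1$,
\[
\frac d{dt}(\log\delta+C_1Y)\le-c\delta^2 .
\]
Since $Y$ is bounded, we obtain
\begin{equation}\label{del}
\delta^2\le\frac C{\delta(t_0)^{-2}+t-t_0},\qquad \int_{t_0}^{t_1}\cX^2dt\le C,\qquad \int_{t_0}^{t_1}\delta Q\,dt\le C\delta(t_0)^{1/2}.
\end{equation}

Suppose that $t_1=\infty$. Then \eqref{Y} gives $|Y|\le Ct^{-1/2}$, and \eqref{X} gives $\int_t^{2t}\cX^2\le Ct^{-1/2}$. By the Cauchy--Schwarz inequality on dyadic intervals, $\delta\cX$ is integrable.

For $N\ge5$, all the errors in \eqref{mu2} and \eqref{r} are now integrable. Hence $\frac d{dt}\hat\delta^{-2}\to2(\sigma-1)\kappa$, and $\log\delta-(\sigma-1)\log r$ converges. This is law (C).

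For $N=4$ we get $\frac d{dt}\hat\delta^{-2}\sim\frac54k(k-2)\ell$, and so $\delta^{-2}\sim\frac58k(k-2)\,t\log t$. Furthermore,
\[
\frac d{dt}\log\ell=\tfrac58k(k-2)\delta^2+O(\delta^2/\ell+\cX^2),
\]
and the error is integrable. Since $\kappa=5k/12$, the function $\log\ell+\frac32(k-2)\log r$ converges. This is law (C). In both cases \eqref{r} shows that $\xi$ converges to a point of the axis.

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{t1}]
Let $\cK$ be a small closed neighbourhood in $\overline D$ of the segment $[\xi^0,q^0]$. In Step 1, $o(1)$ refers to $\eta\to0$ and is uniform in time.

\smallskip\noindent\emph{Step 1: the solution stays concentrated.}
For an $\eta$-ring we have $\lambda(0)=1+o(1)$, and the left side of \eqref{conc} is $o(1)$ at $t=0$. By Lemma \ref{l1}, $w_0^m\le C(V_{\theta(0)}+\mu(0)^{\frac{N-2}2})$. The right side is superharmonic, so it bounds $w^m$ at all times. Since $w^m$ is continuous in $H_0^1$ at $\tau=0$, the solution is concentrated on a maximal interval $[0,t_1)$ with $t_1>0$.

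On this interval $\ve=o(1)$, by \eqref{small} or \eqref{del}. Then $\|\phi\|=o(1)$ by \eqref{Y}. By \eqref{line}, or by \eqref{r} and \eqref{del}, the point $\xi$ stays within $o(1)$ of the segment. In case (B) it cannot go beyond $q^0$ by more than $o(1)$, because the ray leaves $\overline D$ there.

Next we claim that $\iota=o(1)$. Fix $0<z<1/2$. On $\{x_1>zr\}$, the Sobolev inequality in a half-space bounds the unweighted $L^{p+1}$ norm of $\phi$ by $Cz^{-k/2}\|\phi\|$. On $\{x_1<zr\}$ we have $|\phi|^{p+1}\le C\varrho^{-N}$ by \eqref{conc}, and the integral of this bound is $O(z)$. The claim follows.

By \eqref{Y}, the integral of $\cD^2$ over any unit interval is bounded. So Lemma \ref{outer} applies, by \eqref{energy} and \eqref{ode}. For $t\le1$ the superharmonic bound gives $u\le CU$. Iterating \eqref{out}, we get $B\le C$ on $[0,t_1)$. A further use of \eqref{out} shows that the third term of \eqref{conc} is $o(1)$.

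If $t_1<\infty$, then $\log\lambda$, $\log\mu$ and $\log r$ have finite limits at $t_1$, so $\tau(t_1)<T$. The bounds just proved let us continue the decomposition past $t_1$. Hence $t_1=\infty$. Subsections \ref{away} and \ref{coll} now give the location of $q$ and the laws of Theorem \ref{t3}. In case (B) we have $\mathbf n_1>0$ because $q$ is close to $q^0$.

\smallskip\noindent\emph{Step 2: return to the original variables.}
As $t\to\infty$ we have $\fe\to0$. By \eqref{Y}, the quantities $\|\phi\|$ and $\int_t^{t+1}|\zeta|$ tend to $0$, and so does $\iota$. Since $\frac d{dt}\log\lambda^{p-1}=-\frac4{N+2}(1+\zeta)$, we get $\lambda\to0$, $\tau\to T$ and
\[
T-\tau=\int_t^\infty\lambda^{p-1}\sim\frac{N+2}4\,\lambda^{p-1},\qquad t\sim\frac{N+2}4\,|\log(T-\tau)| .
\]
By \eqref{out}, $u\le CU+o(1)\varrho^{-\frac{N-2}2}$. Thus $u\to0$ away from $q$, and $\mu^{\frac{N-2}2}u$ is bounded, and uniformly small for large $|y|$. Bounded solutions of the fast diffusion equation satisfy uniform interior H\"older estimates \cite{DGV}. We apply them at scale $\mu$. They upgrade $\iota\to0$ to locally uniform convergence $\mu^{\frac{N-2}2}u\to U(y)$. This proves \eqref{profile}. Finally $\|w\|_{L^\infty}\sim(\alpha\lambda)^p\mu^{-\frac{N+2}2}$, which gives \eqref{rate}.
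\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\cK=\overline D$. The weight $x_1^k$ is bounded above and below. The quantity $\mathcal M(t)=\int_Du^{p+1}x_1^kdx$ starts at the left side of \eqref{thr}, and it is bounded below by the Sobolev inequality. The identities \eqref{energy} do not require concentration; we use them with $r=1$. They show that $\mathcal M$ decreases and that $\cD^2$ and $\zeta$ are integrable. In particular $t$ ranges over $[0,\infty)$.

By a theorem of Passaseo \cite{P} (see also \cite{CFP}), the Dirichlet problem for $-\Delta u=u^p$ has no positive solution in this torus. Hence $\mathcal M$ decreases strictly, and $0<\mathcal M(\infty)<2S(R-\rho)^k$.

Along any sequence $t\to\infty$ with $\cD\to0$, the functions $u$ form a nonnegative Palais--Smale sequence in $H_0^1(D)$. We apply Struwe's global compactness theorem \cite{St}, whose proof is unaffected by a smooth positive weight. Along a subsequence, $u$ is the sum of a solution, finitely many bubbles with $\mu/d\to0$, and a term that tends to zero in $H^1$. The masses add. Here the solution is zero, and each bubble has mass at least $S(R-\rho)^k+o(1)$. So there is exactly one bubble.

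The same holds at all large times. Indeed, $\|\partial_tu^{(p+1)/2}\|_{L^2}\le C(\cD+\cD^2)$, and every late unit interval contains a time at which $\cD$ is small. Thus on each such interval $u$ is $o(1)$-close in $L^{p+1}$ to a single $V_\theta$ with $\ve=o(1)$. Consequently
\[
\|u-V\|^2=\int u^{p+1}-2\int Fu+\|V\|^2\to0 .
\]
We may therefore impose \eqref{orth}, and the hypotheses of Lemma \ref{outer} hold for large $t$. Iterating \eqref{out} shows that $B$ is bounded and that the third term of \eqref{conc} tends to zero. So $u$ is concentrated on some $[t_0,\infty)$, and Subsection \ref{away} applies.

It remains to check that $\mathbf n_1>0$, that is $q_1<R$, when $N\ge4$. If $q_1\ge R$, then for small $z\ge0$ the point $q+ze_1$ lies at distance at least $cz^2$ from $D$. Estimate \eqref{line} with $t'=\infty$ gives
\[
d+cs^2\le C\bar\mu(1+s|\log\bar\mu|),
\]
and hence $d\le C\bar\mu$. Since $\mu\to0$, there are arbitrarily large times at which $\mu=\bar\mu$. At those times $\ve\ge c$, a contradiction. Step 2 of the preceding proof now completes the proofs of Theorems \ref{t2} and \ref{t3}.
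\end{proof}

\begin{thebibliography}{99}
\bibitem{ACP} N. Ackermann, M. Clapp and A. Pistoia, \emph{Boundary clustered layers near the higher critical exponents}, J. Differential Equations 254 (2013).
\bibitem{B} A. Bahri, \emph{Critical points at infinity in some variational problems}, Longman, 1989.
\bibitem{BC} P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
\bibitem{BH} J. G. Berryman and C. J. Holland, \emph{Stability of the separable solution for fast diffusion}, Arch. Ration. Mech. Anal. 74 (1980).
\bibitem{BF} M. Bonforte and A. Figalli, \emph{Sharp extinction rates for fast diffusion equations on generic bounded domains}, Comm. Pure Appl. Math. 74 (2021).
\bibitem{BFs} M. Bonforte and A. Figalli, \emph{The Cauchy--Dirichlet problem for the fast diffusion equation on bounded domains}, Nonlinear Anal. 239 (2024).
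\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015).
\bibitem{CFP} M. Clapp, J. Faya and A. Pistoia, \emph{Nonexistence and multiplicity of solutions to elliptic problems with supercritical exponents}, Calc. Var. Partial Differential Equations 48 (2013).
\bibitem{DMP} M. del Pino, M. Musso and F. Pacard, \emph{Bubbling along boundary geodesics near the second critical exponent}, J. Eur. Math. Soc. 12 (2010).
\bibitem{DMW} M. del Pino, M. Musso and J. Wei, \emph{Geometry driven type II higher dimensional blow-up for the critical heat equation}, J. Funct. Anal. 280 (2021).
\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's inequality for degenerate and singular parabolic equations}, Springer, 2012.
\bibitem{GK} V. A. Galaktionov and J. R. King, \emph{Fast diffusion equation with critical Sobolev exponent in a ball}, Nonlinearity 15 (2002).
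\bibitem{JXr} T. Jin and J. Xiong, \emph{Regularity of solutions to the Dirichlet problem for fast diffusion equations}, arXiv:2201.10091.
\bibitem{JX} T. Jin and J. Xiong, \emph{Extinction profiles for the Sobolev critical fast diffusion equation in bounded domains. I. One bubble dynamics}, Arch. Ration. Mech. Anal. 250 (2026).
\bibitem{JXZ} T. Jin, J. Xiong and N. Zhou, \emph{{\L}ojasiewicz--Simon inequalities near bubbling configurations for the Yamabe functional on bounded domains}, arXiv:2608.30173.
\bibitem{K} J. R. King, \emph{Self-similar behaviour for the equation of fast nonlinear diffusion}, Philos. Trans. Roy. Soc. London Ser. A 343 (1993).
\bibitem{M} M. Mayer, \emph{A scalar curvature flow in low dimensions}, Calc. Var. Partial Differential Equations 56 (2017).
\bibitem{MRS} F. Merle, P. Rapha\"el and J. Szeftel, \emph{On collapsing ring blow-up solutions to the mass supercritical nonlinear Schr\"odinger equation}, Duke Math. J. 163 (2014).
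\bibitem{P} D. Passaseo, \emph{New nonexistence results for elliptic equations with supercritical nonlinearity}, Differential Integral Equations 8 (1995).
\bibitem{R} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990).
\bibitem{SWZ} Y. Sire, J. Wei and Y. Zheng, \emph{Extinction behaviour for the fast diffusion equations with critical exponent and Dirichlet boundary conditions}, J. Lond. Math. Soc. 106 (2022).
\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984).
\end{thebibliography}
\end{document}
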